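\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}
\newcommand{\X}{\mathfrak X}
\newcommand{\cc}{\mathfrak c}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ou}{\omega_1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[Reflexive spaces with few non compact operators]{A class of nonseparable reflexive Banach spaces with few non compact operators}
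\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

How few operators can a reflexive Banach space have? Gowers and Maurey \cite{GM} constructed a separable reflexive space with no unconditional basic sequence on which every operator is a scalar plus a strictly singular operator. Their space still carries strictly singular operators that are not compact \cite{AS}. Argyros and Haydon \cite{AH} eliminated these in a nonreflexive space. Recently Wang and Zhu \cite{WZ} found a separable reflexive space in which every operator from a subspace into the space is a multiple of the inclusion plus a compact operator.

A nonseparable reflexive space cannot be so rigid, since it has a projectional resolution of the identity \cite{AL}. Argyros, Lopez-Abad and Todorcevic \cite{ALT} constructed a reflexive space with a transfinite basis of length $\ou$ and no unconditional basic sequence, in which every operator from a subspace into the space is a step diagonal operator plus a \emph{strictly singular} one. Here a diagonal operator is called \emph{step diagonal} if its eigenvalues are constant on each interval $[\al,\al+\omega)$. In their space these operators form the dual of a James-like space.

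We improve this theorem in three respects. The remainder becomes compact. The diagonal part is reduced to absolutely summable combinations of the basis projections, whose analogues exist in every reflexive space of density $\ou$. Finally, we determine exactly the densities in which a theorem of this kind holds. Let $\Lambda$ be the set of nonzero limit ordinals $\le\ou$, and let $P_\al$ be the projection onto the coordinates below $\al$.

\begin{thmA}
There is a reflexive space $\X$ with a transfinite basis of length $\ou$ and no unconditional basic sequence such that, for every subspace $Y$, every operator $T:Y\to\X$ has the form
$$T=\sum_{\la\in\Lambda}\mu_\la P_\la|_Y+K,\qquad \sum_{\la\in\Lambda}|\mu_\la|\le3\|T\|,\quad K\text{ compact}.$$
The Calkin algebra of $\X$ is isomorphic to the semigroup algebra $\ell_1(\Lambda,\min)$.
\end{thmA}

A cardinal $\ka$ has the \emph{free set property} if for every map $F$ from finite subsets of $\ka$ to countable subsets of $\ka$ there is an infinite $H\subseteq\ka$ such that $\al\notin F(s)$ whenever $\al\in H$ and $s\subseteq H\setminus\{\al\}$ is finite. We write $\cc=2^{\aleph_0}$, and $\mc S(X)$ for the ideal of strictly singular operators in $\mc L(X)$.

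\begin{thmB}
For an uncountable cardinal $\ka$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\ka\le\cc$ and $\ka$ does not have the free set property.
\item[(ii)] There is a reflexive space $\X$ with a transfinite basis of length $\ka$ and no unconditional basic sequence such that every operator from a subspace of $\X$ into $\X$ is the restriction of a step diagonal operator plus a compact operator.
\item[(iii)] There is a reflexive space $X$ of density $\ka$ with no unconditional basic sequence such that $\mc L(X)/\mc S(X)$ is commutative.
\end{enumerate}
\end{thmB}

\begin{thmC}
Let $\ka$ be uncountable. There is a reflexive space with an unconditional basis of cardinality $\ka$ on which every operator is diagonal plus compact if and only if $\ka\le\cc$.
\end{thmC}

All three are theorems of ZFC. Condition (i) holds for every uncountable $\aleph_n\le\cc$, $n<\omega$. That the free set property produces unconditional sequences is due to Dodos, Lopez-Abad and Todorcevic \cite{DLT}. Lopez-Abad and Todorcevic \cite{LT} showed that $\cc$ may have this property, relative to a large cardinal. They also constructed weakly null sequences of length $\omega_n$ without unconditional subsequences, and asked for a combinatorial condition on $\ka$ giving a reflexive space of density $\ka$ without unconditional basic sequences \cite[Problem 1]{LT}. For $\ka\le\cc$, Theorem B supplies the exact condition. We do not address their question for $\ka>\cc$.

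The analytic frame comes from Wang and Zhu \cite{WZ}. The norm is an $\ell_2$-sum of seminorms given by special sequences, and the weights of \cite{GM} are replaced by the almost orthogonal subsets of $\ell_2$ of Odell and Schlumprecht \cite{OS}. Our estimates for averages and for special sequences adapt this scheme.

Three difficulties are particular to the nonseparable case. First, an integer can no longer code a functional. In the spirit of the codings of \cite{ALT,LT} it will code only a finite pattern, or more precisely a seminorm built from all copies of that pattern. Second, a single pattern can now act on many terms of a weakly null sequence, which threatens the upper $\ell_2$-estimates. For general $\ka$ we restore them by an interpolation modelled on \cite{DFJP}. Third, we must extract a bounded diagonal operator, rather than a scalar, from an operator defined on an arbitrary subspace. We obtain it by duality, as a functional on the products $gx$ of functionals and vectors.

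The first section proves that the conditions on $\ka$ are necessary. The second defines the spaces, and the third contains the basic estimates. Theorems A and B are derived in the fourth section from two results whose proofs are postponed: the existence of the codings (Section 5) and a realization theorem (Section 6). The last section proves Theorem C.

\section{Transfinite bases and free sets}

Spaces are real, subspaces are closed, operators are bounded, and $\ka$ is an uncountable cardinal. Functions are multiplied and compared coordinatewise, and $\ip gx=\sum_\al g(\al)x(\al)$. We write $\N=\{1,2,\dots\}$ and $\ell_2=\ell_2(\N)$. Finitely supported vectors on $\N$ are \emph{successive} if each support lies before the next.

A family $(e_\al)_{\al<\ka}$ with dense linear span is a \emph{transfinite basis} if the natural projections $P_\al$ are uniformly bounded. The space is then reflexive if and only if $(e_{\al_n})_n$ is shrinking and boundedly complete for every increasing sequence $(\al_n)$ \cite[Section 1]{ALT}. A \emph{step} is an interval $[\la,\la+\omega)$ with $\la$ zero or a limit ordinal.

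A set is \emph{weakly precompact} if each sequence in it has a weakly Cauchy subsequence. We use the following known results.
\begin{enumerate}
\item[(R1)] A space does not contain $\ell_1$ if and only if its ball is weakly precompact. A sequence of sets has a subsequence which either converges pointwise or is Boolean independent \cite{R1}.
\item[(R2)] The absolutely convex hull of a weakly precompact set is weakly precompact (\cite{R2}; see also \cite[Theorem 2.3]{Rod}).
\item[(R3)] In a space not containing $\ell_1$, each point of the weak closure of a bounded set is the weak limit of a sequence from that set. For separable sets see \cite{BFT} and \cite[Theorem 2.4]{Ka}. The general case follows from Kaplansky's theorem that weak topologies are countably tight.
\end{enumerate}

\begin{prop}\label{nec}
Let $X$ be reflexive of density $\ka$.
\begin{enumerate}
\item[(a)] \textup{(\cite{DLT})} If $\ka$ has the free set property, then $X$ contains an unconditional basic sequence.
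\item[(b)] If $\ka>\cc$, then $\mc L(X)/\mc S(X)$ is not commutative.
\end{enumerate}
\end{prop}

\begin{proof}
Take a Markushevich basis $(x_\al,x_\al^*)_{\al<\ka}$ of $X$ (see \cite{HMVZ}). By reflexivity the $x^*_\al$ span a dense subspace of $X^*$, so each functional vanishes on all but countably many $x_\al$. For finite $s$ choose countably many norm one functionals norming the span of $\{x_\al:\al\in s\}$. Let $F(s)$ be the set of $\al$ such that one of them does not vanish at $x_\al$. A free set for $F$ indexes a suppression unconditional family, which proves (a).

If $F(s)\subseteq A$ for all finite $s\subseteq A$, then the natural projection $P_A$ is contractive. Choose disjoint countably infinite sets $B_\xi\subseteq\ka$ for $\xi<\cc^+$, and countable sets $A_\xi\supseteq B_\xi$ with this closure property. Enumerate each $A_\xi$. There are only $\cc$ isometric types of sequences, so we may assume that all the sequences $(x_\al)_{\al\in A_\xi}$ are isometrically equivalent. Fix $\zeta$, and then $\xi$ with $B_\xi\cap A_\zeta=\emptyset$. Let $T$ be $P_{A_\xi}$ followed by the isometry onto $P_{A_\zeta}X$. The commutator $P_{A_\zeta}T-TP_{A_\zeta}$ is isometric on the span of $\{x_\al:\al\in B_\xi\}$.
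\end{proof}

\begin{defi}
A family $\mc M$ of subsets of $\ka$ is \emph{admissible} if it is compact in $2^\ka$, is closed under intersections, contains $[0,\al)$ for all $\al\le\ka$, and each finite set lies in a countable member of $\mc M$.
\end{defi}

\begin{lem}\label{family}
If $\ka$ does not have the free set property, there is an admissible $\mc M$ such that:
\begin{enumerate}
\item[(a)] the functions $M\mapsto1_M(\al)$, $\al<\ka$, form a weakly precompact subset of $C(\mc M)$;
\item[(b)] for $M\in\mc M$, the union $M^\circ$ of the steps contained in $M$ belongs to $\mc M$, and $M\setminus M^\circ$ is a finite initial segment of a step.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ have no infinite free set. Let $\mc M_0$ consist of the unions of steps $M$ such that $F(s)\cap[0,\beta)\subseteq M$ for all finite $s\subseteq M$ and all $\beta\in M$. This family is compact and closed under intersections, and each finite set lies in a countable member. Hence $\mc M=\{M\cap[0,\al):M\in\mc M_0,\ \al\le\ka\}$ is admissible, and it satisfies (b).

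If (a) fails, (R1) gives $\al_1<\al_2<\cdots$ such that the sets $\{M\in\mc M:\al_n\in M\}$ are independent. Given $n$ and a finite $s\subseteq\{\al_m:m\ne n\}$, some member of $\mc M$ contains $s\cup\{\al_{n+1}\}$ and omits $\al_n$. So does some member of $\mc M_0$, whence $\al_n\notin F(s)$. Thus $\{\al_n:n\in\N\}$ is free, a contradiction.
\end{proof}

\section{Definition of the space $\X$}

\subsection{Codings}
Let $\mc D\subseteq[-1,1]^\ka$ be pointwise compact and contain $1_{[0,\al)}$ for all $\al\le\ka$. Let $Z$ be the completion of $c_{00}(\ka)$ under
$$\|\tau\|_Z=\sup_{d\in\mc D}|\ip d\tau|.$$
We regard $Z^*$ as a space of functions on $\ka$. Its ball is the pointwise closed absolutely convex hull of $\mc D$.

\begin{defi}\label{defcode}
A \emph{coding} on $\ka$ consists of such a set $\mc D$, an increasing net $(G_\pi)$ of linear subspaces with union $c_{00}(\ka)$, and seminorms $[g]_\pi$ on $c_0(\ka)$, for $g\in G_\pi$, with the following properties.
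\begin{enumerate}
\item[(C1)] $[g]_\pi(x)$ is also a seminorm in $g$, and
$$|\ip gx|\le[g]_\pi(x)\le\sup\Big\{\sum_\al|g(\al)x(\phi(\al))|:\ \phi:\supp g\to\ka\text{ injective}\Big\}.$$
\item[(C2)] $[g]_\pi(dx)\le[g]_\pi(x)$ for $d\in\mc D$.
\item[(C3)] The net $[g]_\pi(x)$ decreases to $\|gx\|_Z$.
\item[(C4)] $[g]_\pi(x)$ is the supremum of $\ip fx$ over the $f\in c_{00}(\ka)$ such that $[f]_{\pi'}\le[g]_\pi$ for all large $\pi'$.
\item[(C5)] The set $\Sigma$ of all seminorms $[g]_\pi$ with $g$ rational valued is countable.
\item[(C6)] Given $\sigma\in\Sigma$, $N\in\N$, $\ep>0$ and a weakly null sequence $(x_n)$ in $\ell_2(\ka)$, there is an infinite $L\subseteq\N$ such that
$$\sigma\Big(\sum_{n\in A}x_n\Big)\le60\sqrt N\min_{n\in A}\sigma(x_n)+\ep\qquad(A\subseteq L,\ |A|=N).$$
\end{enumerate}
\end{defi}

\begin{prop}\label{codings}\
\begin{enumerate}
\item[(a)] There is a coding on $\ou$ with $\|\tau\|_Z=\sup_\al|\sum_{\beta<\al}\tau(\beta)|$.
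\item[(b)] If $\ka\le\cc$ does not have the free set property, there is a coding on $\ka$ such that $Z$ does not contain $\ell_1$, and each element of $Z^*$ is the sum of an element constant on every step and an element of the norm closure of $c_{00}(\ka)$.
\item[(c)] If $\ka\le\cc$, there is a coding on $\ka$ such that, for every $M\subseteq\ka$, we have $1_M\in\mc D$ and $[g1_M]_{\pi'}\le[g]_\pi$ for all large $\pi'$.
\end{enumerate}
\end{prop}

We postpone the proof to Section \ref{seccode}, and fix a coding.

\subsection{Almost orthogonal sets}
Put $\varphi(k)=\log_2(k+1)$. Schlumprecht's space $S$ has a normalized $1$-unconditional basis and the following properties \cite[Proposition 2 and Lemma 6]{S}.
\begin{enumerate}
\item[(S1)] A sum of $k$ successive vectors of $B_{S^*}$ has norm at most $\varphi(k)$.
\item[(S2)] Let $(u_n)$ be successive, where $u_n$ is the mean of $m_n$ successive normalized vectors that are $(1+\ep_n)$-equivalent to the basis of $\ell_1^{m_n}$, with $m_n$ strictly increasing and $\ep_n\to0$. Then $\lim_{n_1}\cdots\lim_{n_l}\|u_{n_1}+\dots+u_{n_l}\|_S=l/\varphi(l)$ for every $l$.
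\end{enumerate}
Choose integers $k_0=2$ and $k_h=k_{h-1}l_h$, with $l_h\ge k_{h-1}$ and $\varphi(k_h)\ge200\cdot4^h$. The following is a variant of the sets in \cite{OS,WZ}.

\begin{defi}
For $h\in\N$, let $C_h$ be the set of finitely supported $a\ge0$ in $B_{\ell_2}$, supported in $[h,\infty)$, such that $a^2\le uv$ outside a set $E$ with $\|a1_E\|_2\le2^{-h-2}$. Here $u$ is to be the mean of $k_{h-1}$ successive nonnegative vectors of $5B_S$, and $\varphi(k_h)v$ the sum of $k_h$ successive nonnegative vectors of $B_{S^*}$.
\end{defi}

Note that $0\le c\le a\in C_h$ implies $c\in C_h$.

\begin{lem}\label{orth}
If $a\in C_h$, $a'\in C_{h'}$ and $h<h'$, then $\ip a{a'}\le2^{-h}$. Consequently, for $b\in B_{\ell_2}$ and $\eta>0$, at most $3/\eta^2$ of the sets $C_h$ contain a vector $c$ with $\ip cb>\eta$.
\end{lem}

\begin{proof}
Take witnesses $u,v$ and $u',v'$. By (S1), $\ip u{v'}\le5$. At most $k_{h'-1}+k_h\le2k_{h'-1}$ pairs consisting of a summand of $u'$ and a summand of $v$ overlap, so $\ip{u'}v\le10/\varphi(k_h)$. By Cauchy--Schwarz,
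$$\ip a{a'}\le2^{-h-1}+\ip u{v'}^{1/2}\ip{u'}v^{1/2}\le2^{-h}.$$
It follows that a sum of $R$ vectors from different sets $C_h$ has norm at most $\sqrt{3R}$. This gives the second assertion.
\end{proof}

\subsection{The special sequences and the norm}
For $j\in\N$ put $\theta_j=2^{-j-4}$ and $n_j=\theta_j^{-4}$. The vector $\theta=(\theta_j)_j$ has $\|\theta\|_2\le1/16$. By (C5) we can fix pairwise disjoint infinite sets
$$\Gamma(j;\sigma_1,c_1,\dots,\sigma_i,c_i)\subseteq\N,$$
one for each choice of $j\in\N$, $i\ge0$, seminorms $\sigma_k\in\Sigma$ and rational vectors $c_k\in c_{00}(\N)$.

\begin{defi}
Let $p=(p_j)_j$ be a sequence of seminorms on $c_{00}(\ka)$ with $p_j\le\theta_j\|\cdot\|_1$. A sequence $(\sigma_i,c_i,h_i)_i$ of length at most $n_j$ is \emph{$j$-special} for $p$ if:
\begin{enumerate}
\item $\sigma_i\in\Sigma$, $c_i\in C_{h_i}$ is rational, and $\sigma_i(x)\le\ip{c_i}{p(x)}$ for all $x$;
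\item $h_i\in\Gamma(j;\sigma_1,c_1,\dots,\sigma_{i-1},c_{i-1})$;
\item $h_{i+1}$ exceeds $h_i$ and all elements of $\supp c_i$, and $\sigma_1+\dots+\sigma_i\le h_{i+1}\|\cdot\|_\infty$.
\end{enumerate}
\end{defi}

By (2), the integer $h_i$ determines $j$, $i$, and all $\sigma_k,c_k$ with $k<i$. Put
$$r_j(x)=\theta_j\max_{|E|\le\theta_j^{-2}}\sum_{\al\in E}|x(\al)|,\qquad q_j(x)=\theta_j\sup\sum_i\sigma_i(x),$$
the supremum being over the $j$-special sequences for $p$. By (1), $\sigma_i\le2^{-h_i}\|\cdot\|_1$. Hence $p\mapsto(\max\{r_j,q_j\})_j$ is an increasing map of the complete lattice of all such sequences $p$ into itself. By the Knaster--Tarski theorem it has a fixed point $p$, which we now fix. Thus $p_j=\max\{r_j,q_j\}$. The space $\X$ is the completion of $c_{00}(\ka)$ under
$$\|x\|=\|p(x)\|_2=\Big(\sum_jp_j(x)^2\Big)^{1/2}.$$

By (C2), $p(dx)\le p(x)$ for $d\in\mc D$, and hence for all $d\in B_{Z^*}$. So the unit vectors $(e_\al)_{\al<\ka}$ form a transfinite basis, and each $d\in Z^*$ acts as a diagonal operator of norm at most $\|d\|_{Z^*}$. Moreover
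\begin{equation}\label{hardy}
\|x\|_2/33\le\|r(x)\|_2\le3\|x\|_2.
\end{equation}
Indeed, let $m(k)$ be the mean of the $k$ largest values of $|x|$. Then $r_j(x)^2=k\,m(k)^2$ for $k=4^{j+4}$. As $m$ decreases, Hardy's inequality gives $\|r(x)\|_2^2\le\frac43\sum_km(k)^2\le\frac{16}3\|x\|_2^2$. Cutting the decreasing rearrangement of $|x|$ at these values of $k$ gives $\|x\|_2^2\le4^5r_1(x)^2+3\|r(x)\|_2^2$. In particular $\X\subseteq\ell_2(\ka)$, and all the formulas above extend to $\X$ by continuity.

\begin{defi}
A functional $g\in c_{00}(\ka)$ is \emph{controlled} by a nonnegative $a\in c_{00}(\N)$ if $[g]_\pi\le\ip a{p(\cdot)}$ for all large $\pi$. A sequence $(x_n)$ in $\X$ is \emph{flat} if it is bounded and $\|x_n\|_\infty\to0$. A \emph{test sequence} in a subspace $Y$ is a sequence $(x_n,g_n)$ such that $(x_n)$ is a flat sequence in $Y$, and $g_n$ is controlled by some $a_n\in B_{\ell_2}$ with $\min\supp a_n\to\infty$.
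\end{defi}

Control is preserved by positive linear combinations. If $a$ controls $g$, then
\begin{equation}\label{control}
|\ip gx|\le\|gx\|_Z\le\ip a{p(x)}.
\end{equation}
By (C1), $1_{\{j\}}$ controls $\theta_j\sum_{\al\in E}\pm e_\al$ whenever $|E|\le\theta_j^{-2}$. Together with (C4), this shows that $p_j(x)$ is the supremum of $\ip gx$ over the $g$ controlled by $1_{\{j\}}$. Therefore
\begin{equation}\label{norming}
\ip a{p(x)}=\sup\{\ip gx:\ g\text{ is controlled by }a\}.
\end{equation}

\section{Basic estimations and further properties of $\X$}

We shall repeatedly \emph{split a special sequence at} an integer $H$. Its $i$th term is \emph{high} if $h_i\ge H$, and \emph{low} if $h_{i+1}$ exists and is less than $H$. At most one term, the \emph{middle} one, is neither. The low seminorms have sum at most $H\|\cdot\|_\infty$, and they belong to a finite subset of $\Sigma$ depending only on $H$. Every term satisfies $\sigma_i\le\|\cdot\|$.

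\begin{lem}\label{crit}
A flat sequence which is not norm null has a subsequence $(x_n)$ belonging to a test sequence $(x_n,g_n)$ with $\inf_n\ip{g_n}{x_n}>0$.
\end{lem}

\begin{proof}
Suppose that a flat sequence $(x_n)$ has no such subsequence. By \eqref{norming}, $\ep_H=\sup_n\|p(x_n)1_{[H,\infty)}\|_2$ tends to $0$ as $H\to\infty$. Splitting at $H$ gives
$$q_j(x_n)\le\theta_j\big(H\|x_n\|_\infty+\|x_n\|+n_j\ep_H\big),$$
while $r_j(x_n)\to0$. Put $B=\limsup\|x_n\|$. We get $\limsup_np_j(x_n)\le\theta_jB$ for every $j$. Since $\ep_H\to0$, this yields $B\le B/16$, so $B=0$.
\end{proof}

By a \emph{block sequence in $\ell_2$} we mean a sequence of successive nonnegative unit vectors. Write $a\le_\ep b$ if $\|(a-b)^+\|_2\le\ep$, and $a_n\lesssim b_n$ if $\|(a_n-b_n)^+\|_2\to0$. Every sequence in $B_\X$ has a subsequence with
\begin{equation}\label{dec}
p(x_n)\lesssim w+a_n,
\end{equation}
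where $0\le w\in B_{\ell_2}$ and $(a_n)$ is a block sequence. Indeed, take for $w$ a weak limit of $p(x_n)$, and truncate and enlarge the weakly null vectors $(p(x_n)-w)^+$. For finite $A\subseteq\N$ put $x_A=|A|^{-1/2}\sum_{n\in A}x_n$, and similarly for other sequences.

\begin{prop}[Basic inequality]\label{basic}
Let $(x_n)$ be bounded and coordinatewise null. Suppose that \eqref{dec} holds with $0\le w\in\ell_2$ and a block sequence $(a_n)$. Given $N$ and $\ep>0$, there is an infinite $L$ such that for all $A\subseteq L$ with $|A|=N$,
$$q(x_A)\le_\ep a_A+61w+2\|x_A\|\theta.$$
If $(x_n)$ is flat, we can obtain
$$p(x_A)\le_\ep a_A+N^{-1/2}w+2\|x_A\|\theta.$$
\end{prop}

\begin{proof}
Choose $J$ with $\sqrt N\|w1_{(J,\infty)}\|_2\le\ep/4$. If $\min A$ is large, the triangle inequality gives $p(x_A)\le_{\ep/4}a_A+\sqrt Nw$. This takes care of the coordinates $j>J$. It remains to obtain the inequalities at one fixed coordinate $j$, with an arbitrarily small error, after passing to a subsequence.

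Let $\eta>0$; constants in $O(\eta)$ may depend on $j$ and $N$. We may assume that $p(x_n)\le_\eta w+a_n$ and $p_j(x_n)\le w_j+\eta$ for all $n$. Choose $H$ with $\|w1_{[H,\infty)}\|_2\le\eta$.

Call $n<m$ \emph{linked} if some $j$-special sequence has indices $i<i'$ with $\ip{c_i}{a_n}>\eta$ and $\ip{c_{i'}}{a_m}>\eta$. For a given $m$, Lemma \ref{orth} leaves at most $3/\eta^2$ possibilities for $h_{i'}$. Each determines the earlier vectors $c_i$, and each of these allows at most $1/\eta^2$ values of $n$. So $m$ is linked to at most $3n_j/\eta^4$ smaller integers. By Ramsey's theorem we may assume that no two integers are linked.

Split a $j$-special sequence at $H$, and consider $\theta_j\sum_i\sigma_i(x_A)$. The middle term contributes at most $\theta_j\|x_A\|$. Apply (C6) in advance to the finitely many possible low seminorms. Then, for any $n\in A$, the low terms contribute at most
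$$60\,\theta_j\sum_i\sigma_i(x_n)+\eta\le60w_j+O(\eta).$$
In the flat case they contribute at most $H\|x_A\|_\infty\le\eta$ once $\min A$ is large, and then also $r_j(x_A)\le\eta$.

For a high term, $\sigma_i(x_n)\le\ip{c_i}{a_n}+2\eta$. Call $(i,n)$ \emph{significant} if $i$ is high and $\ip{c_i}{a_n}>\eta$. The other high pairs contribute $O(\eta)$ in total. If $(i,n)$ and $(i',m)$ are significant and $i<i'$, then $n\le m$, because both sequences of vectors are successive. As there are no links, $n=m$. It follows that the significant pairs all have the same $i$ or all have the same $n$. In the first case that term contributes at most $\theta_j\|x_A\|$. In the second case that vector contributes at most $N^{-1/2}p_j(x_n)$. Adding the estimates finishes the proof.
\end{proof}

\begin{cor}\label{refl}
There is a constant $C$ such that, for every coordinatewise null sequence $(x_n)$ in $B_\X$ and every $N$, some $A$ with $|A|=N$ satisfies $\|x_A\|\le C$. The space $\X$ is reflexive.
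\end{cor}

\begin{proof}
Pass to a subsequence which satisfies \eqref{dec} and is almost orthogonal in $\ell_2(\ka)$, so that $\|x_A\|_2\le34$. By \eqref{hardy} and Proposition \ref{basic} with $\ep=1$, there is $A$ with $\|x_A\|\le102+63+\|x_A\|/8$. This proves the first assertion. It implies that bounded coordinatewise null sequences are weakly null. Hence every increasing sequence $(e_{\al_n})$ is shrinking.

Let $y_n$ be bounded partial sums of a series in $(e_{\al_n})$. The vectors $p(y_n)$ increase to some $b\in\ell_2$. For $m_1<m_2<\cdots$, the differences $z_k=y_{m_{k+1}}-y_{m_k}$ are flat by \eqref{hardy}, and $p(z_k)\le2b$. By \eqref{control} and Lemma \ref{crit}, $\|z_k\|\to0$. Thus $(e_{\al_n})$ is boundedly complete.
\end{proof}

\begin{prop}\label{compact}
Let $Y$ be a subspace of $\X$ and $R:Y\to\X$ an operator. If $\ip{g_n}{Rx_n}\to0$ for every test sequence in $Y$, then $R$ is compact.
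\end{prop}

\begin{proof}
Otherwise there is a weakly null $(x_n)$ in $B_Y$ with $\inf\|Rx_n\|>0$. After passing to a subsequence we have $\ip{g_n}{Rx_n}\ge\delta>0$, where either $g_n=\pm e_{\al_n}$ with distinct $\al_n$, or the $g_n$ are controlled by a block sequence. The first possibility occurs if $(Rx_n)$ is not flat, and the second, by Lemma \ref{crit}, if it is. In both cases $(g_n)$ is weak$^*$ null. So we may also assume that
$$\sum_{m\ne n}|\ip{g_m}{Rx_n}|\le\delta/2,\qquad\sup_\al\sum_n|x_n(\al)|<\infty.$$
Choose $A_j\subseteq[j,\infty)$ with $|A_j|=\theta_j^{-2}$ and $\|x_{A_j}\|\le C$. Then $(x_{A_j})_j$ is flat, and $g_{A_j}$ is controlled by $1_{\{j\}}$ in the first case and by $a_{A_j}$ in the second. We have found a test sequence with $\ip{g_{A_j}}{Rx_{A_j}}\ge\delta/2$.
\end{proof}

\section{The operator spaces}

Fix a subspace $Y$ and an operator $T:Y\to\X$. For $x\in Y$ and $g\in c_{00}(\ka)$ put
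$$\Phi(x,g)=(gx,\ip g{Tx})\in Z\oplus\R.$$
Let $\mc P_m$ be the set of pairs $(x,g)$ such that $x\in B_Y$, $\|x\|_\infty\le1/m$, and $g$ is controlled by a vector of $B_{\ell_2}$ supported in $[m,\infty)$. For fixed $x$ and $g$,
\begin{equation}\label{cross}
\lim_{m\to\infty}\ \sup_{(x',g')\in\mc P_m}\big(\|\Phi(x,g')\|+\|\Phi(x',g)\|\big)=0.
\end{equation}
For the first term this follows from \eqref{control}. For the second it holds because flat sequences are weakly null and $\Phi(\cdot,g)$ has finite rank.

The next result says that, up to convex combinations, the values of $\Phi$ on a test sequence are attained by vectors whose norm depends only on the products $g_nx_n$. It is proved in Section \ref{secreal}.

\begin{teo}[Realization]\label{real}
Let $(x_n,g_n)$ be a test sequence in $Y$, and let
$$\rho>\sup_{d\in\mc D}\limsup_n|\ip d{g_nx_n}|.$$
There is a test sequence $(z_j,f_j)$ in $Y$ such that $\|z_j\|\le2\rho$ and the distance from $\Phi(z_j,f_j)$ to the convex hull of $\{\Phi(x_n,g_n):n\in\N\}$ tends to $0$.
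\end{teo}

\begin{teo}\label{main}
Suppose that $Z$ does not contain $\ell_1$. For every subspace $Y$ and every operator $T:Y\to\X$ there is $d\in Z^*$ such that $\|d\|_{Z^*}\le3\|T\|$ and $x\mapsto Tx-dx$ is compact on $Y$.
\end{teo}

\begin{proof}
Assume $\|T\|=1$. Let $W\subseteq Z^{**}\oplus\R$ be the intersection of the weak$^*$ closures of the sets $\Phi(\mc P_m)$. It is weak$^*$ compact and balanced, and $|\la|\le1$ for $(\tau,\la)\in W$. The mean of two pairs of $\mc P_m$ lies in $\mc P_m$. Choosing the second pair in $\mc P_{m'}$, with $m'$ large depending on the first pair, we see from \eqref{cross} that $W+W\subseteq4W$. Hence $V=\bigcup_kkW$ is a linear space.

\begin{claim}
If $(\tau,\la)\in V$ and $\|\tau\|<1/2$, then $(\tau,\la)\in W$.
\end{claim}

Let $(\tau,\la)\in kW$, and let $U$ be a closed convex weak$^*$ neighbourhood of this point. By Goldstine's theorem, $0$ is in the weak closure of the bounded set
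$$\big\{(\tau'-\zeta,1/m):\ m\in\N,\ (\tau',\la')\in k\Phi(\mc P_m)\cap U,\ \zeta\in Z,\ \|\zeta\|\le\|\tau\|\big\}\subseteq Z\oplus\R.$$
By (R3) this set contains a weakly null sequence. We thus have a test sequence $(x_n,g_n)$ with $\Phi(x_n,g_n)\in U$ and $\limsup_n|\ip d{g_nx_n}|\le\|\tau\|$ for all $d\in\mc D$. Apply Theorem \ref{real} with $\rho=1/2$. Every weak$^*$ cluster point of the resulting sequence $\Phi(z_j,f_j)$ lies in $W\cap U$. As $U$ was arbitrary, the claim follows.

The claim gives $|\la|\le2\|\tau\|$ on $V$. It also shows that $\{(\tau,\la)\in V:\|\tau\|\le1/3\}$ is weak$^*$ compact, so $V$ is weak$^*$ closed by the Krein--\v Smulian theorem. Separate $V$ from the weak$^*$ compact convex set $\{(\tau,1):\|\tau\|\le1/3\}$. We obtain $d\in Z^*$ with $\|d\|\le3$ such that $\la=\tau(d)$ on $V$.

For a test sequence with $x_n\in B_Y$, all weak$^*$ cluster points of $\Phi(x_n,g_n)$ lie in $W$. Hence $\ip{g_n}{Tx_n-dx_n}\to0$, and Proposition \ref{compact} applies.
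\end{proof}

\begin{cor}\label{nounc}
If $Z$ does not contain $\ell_1$, then $\X$ has no unconditional basic sequence.
\end{cor}

\begin{proof}
Since $\X$ is reflexive, its norm is not equivalent to $\|\cdot\|_\infty$ on any infinite dimensional subspace. So an unconditional basic sequence would have a flat normalized block basis $(x_n)$. By Lemma \ref{crit} and (R1), we may assume that it belongs to a test sequence with $\ip{g_n}{x_n}\ge\delta>0$ and with $(g_nx_n)$ weakly Cauchy in $Z$. The formula $Tx_n=(-1)^nx_n$ defines an operator on the closed span of $(x_n)$. Theorem \ref{main} gives $d\in Z^*$ with $(-1)^n\ip{g_n}{x_n}-\ip d{g_nx_n}\to0$. This is impossible, as $\ip d{g_nx_n}$ converges.
\end{proof}

\begin{proof}[Proof of Theorem A]
Use the coding of Proposition \ref{codings}(a). Then $Z$ embeds isometrically in $C[0,\ou]$. As $[0,\ou]$ is scattered, $Z$ does not contain $\ell_1$, and each $d\in Z^*$ acts as $\sum_{\al\le\ou}\mu_\al P_\al$ with $\sum|\mu_\al|=\|d\|$. Replacing each $P_{\la+n}$ by $P_\la$, where $\la$ is zero or a limit and $n<\omega$, changes this sum by a compact operator. Now apply Theorem \ref{main} and Corollary \ref{nounc}.

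On the step beginning at $\gamma$, the operator $\sum_{\la\in\Lambda}\mu_\la P_\la$ is multiplication by $\sum_{\la>\gamma}\mu_\la$. If the operator is compact, all these sums vanish, and then $\mu=0$. So the natural bounded homomorphism from $\ell_1(\Lambda,\min)$ to the Calkin algebra is bijective.
\end{proof}

\begin{proof}[Proof of Theorem B]
For (i)$\Rightarrow$(ii), use Proposition \ref{codings}(b), Theorem \ref{main} and Corollary \ref{nounc}. Elements of the norm closure of $c_{00}(\ka)$ in $Z^*$ act as compact operators, so $d$ may be taken constant on steps. The implication (ii)$\Rightarrow$(iii) holds because diagonal operators commute, and (iii)$\Rightarrow$(i) is Proposition \ref{nec}.
\end{proof}

\section{The construction of the codings}\label{seccode}

\subsection{Patterns and their copies}
Let $\ka\le\cc$ and let $\mc M$ be admissible. Fix an injection of $\ka$ into $2^\N$. A \emph{$k$-cell} is the set of ordinals whose images have prescribed first $k$ digits. For finite $u\subseteq\ka$, let $\overline u$ be the least member of $\mc M$ containing $u$, and fix an injection $\iota_u:\overline u\to\N$.

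A \emph{pattern} is a pair $\pi=(s,k)$, where $s\subseteq\ka$ is finite and nonempty and the elements $v\in s$ lie in distinct $k$-cells $U_v$. Patterns are directed by increasing $s$ and $k$. Let $G_\pi$ be the space of functions supported in $s$. For $g\in G_\pi$ put $g^\pi=\sum_{v\in s}g(v)1_{U_v}$.

A \emph{copy} of $\pi$ is a set $b=\{b_v:v\in\dom b\}$, where $\dom b\subseteq s$ and $b_v\in U_v$, with the following property. Whenever $u\subseteq\dom b$ and $v\in s\cap\overline u$, we have
\begin{equation}\label{copy}
v\in\dom b,\qquad b_v\in\overline{b[u]},\qquad\iota_{b[u]}(b_v)=\iota_u(v),
\end{equation}
where $b[u]=\{b_{v'}:v'\in u\}$. Let $\mc R_\pi$ be the family of all copies. It is determined by finitely many cells and finitely many integers $\iota_u(v)$, so there are only countably many such families.

\begin{lem}\label{copies}\
\begin{enumerate}
\item[(a)] $\mc R_\pi$ is compact, contains $s$, and is closed under intersection with members of $\mc M$.
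\item[(b)] If $b\in\mc R_\pi$, then $b\cap s=M\cap s$ for some $M\in\mc M$.
\item[(c)] Let $b\in\mc R_\pi$, let $\pi'=(s',k')\ge\pi$ with $b\subseteq s'$, and let $b'\in\mc R_{\pi'}$. Then $(1_b)^{\pi'}1_{b'}$ is the indicator of a copy of $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
In \eqref{copy}, the set $b[u]$ determines the required point $b_v$. Hence failure to be a copy is witnessed by finitely many coordinates, and $\mc R_\pi$ is compact. The rest of (a) is clear.

For (b), let $u=b\cap s$. As the cells are disjoint, $u=\{v:b_v=v\}$. By \eqref{copy}, $b_v=v$ for all $v\in s\cap\overline u$. So $M=\overline u$ works.

The set in (c) consists of the points $b''_v=b'_{b_v}\in U_v$, whenever these are defined. Let $u\subseteq\dom b''$ and $v\in s\cap\overline u$. Apply \eqref{copy} first to $b$ and then to $b'$. We find that $b''_v$ is defined and that $\iota_{b''[u]}(b''_v)=\iota_{b[u]}(b_v)=\iota_u(v)$.
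\end{proof}

\subsection{The seminorms}
Let $\mc A$ be the pointwise closed absolutely convex hull of $\{1_M:M\in\mc M\}$. Let $\mc A_\pi$ be the absolutely convex hull of $\{1_b:b\in\mc R_\pi\}$. For $n\ge0$ put
\begin{align*}
\mc A^n&=\{d\in4^n\mc A:\ \|d\|_\infty\le2^{-n}\},\\
\mc A^n_\pi&=\{d\in4^n\mc A_\pi:\ \|d1_{U_v}\|_1\le2^{-n}\text{ for all }v\in s\}.
\end{align*}
We use one of two sets $\mc T$ of nonnegative sequences $(t_n)_{n\ge0}$. In the \emph{plain} case, $\ka=\ou$, $\mc M$ is the family of initial segments, and $\mc T=\{\delta_0\}$, where $\delta_0=(1,0,0,\dots)$. In the \emph{interpolated} case $\mc M$ is arbitrary and
$$\mc T=\{\delta_0\}\cup\Big\{t\ge0:\ \sum_n(n+1)^2t_n^2\le1/9\Big\}.$$
Both sets are compact in $\ell_1$ and closed under convolution. Indeed, $\|t\|_1\le1/2$ for $t\ne\delta_0$, and Young's inequality gives
$$\|(n+1)(t*t')\|_2\le\|(n+1)t\|_2\|t'\|_1+\|t\|_1\|(n+1)t'\|_2.$$
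Let $\mc D=\{\sum_nt_nd_n:t\in\mc T,\ d_n\in\mc A^n\}$, a pointwise compact set. Define $\mc D_\pi$ in the same way, with $t$ finitely supported and $d_n\in\mc A^n_\pi$. Finally, put
$$[g]_\pi(x)=\sup\{\ip{g^\pi d}x:\ d\in\mc D_\pi\}.$$

\begin{lem}
In both cases this is a coding.
\end{lem}

\begin{proof}
Property (C1) holds because $1_s\in\mc D_\pi$ and $\|d1_{U_v}\|_1\le1$ for $d\in\mc D_\pi$. Property (C5) follows from the count of the families $\mc R_\pi$.

On any finite set, an element of $\mc A$ agrees with a finite absolutely convex combination of the functions $1_M$. So Lemma \ref{copies}(a) gives $\mc A^n\mc A_\pi^m\subseteq\mc A_\pi^{n+m}$. These sets are convex and $\mc T$ is closed under convolution. Hence $\mc D\mc D_\pi$ lies in the $\ell_1$-closure of $\mc D_\pi$, which proves (C2).

Let $d\in\mc A^n_\pi$. By Lemma \ref{copies}(c), $d^{\pi'}\mc A^m_{\pi'}\subseteq\mc A_\pi^{n+m}$ for all $m$, as soon as $\pi'\ge\pi$ and $s'$ contains the copies from which $d$ is formed. Thus $d^{\pi'}\mc D_{\pi'}\subseteq\mc D_\pi$ for $d\in\mc D_\pi$ and large $\pi'$. Since $(g^\pi d)^{\pi'}=g^\pi d^{\pi'}$, we get
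\begin{equation}\label{comp}
[g^\pi d]_{\pi'}\le[g]_\pi\qquad(d\in\mc D_\pi,\ \pi'\text{ large}).
\end{equation}
This proves (C4). For $d=1_s$ it holds for all $\pi'\ge\pi$, so the net $[g]_\pi$ decreases.

By (C1) and (C2), $[g]_\pi(x)\ge\|gx\|_Z$. For the reverse inequality in the limit we may assume, by (C1), that $x$ is finitely supported. If $s\supseteq\supp x$, then $[g]_\pi(x)=\sup_{d\in\mc D_\pi}\ip d{gx}$. By Lemma \ref{copies}(b), each element of $\mc A_\pi^n$ agrees on $s$ with an element of $4^n\mc A$. So the pointwise cluster points of any net $d_\pi\in\mc A_\pi^n$ lie in $\mc A^n$. As $\mc T$ is compact, the cluster points of any net $d_\pi\in\mc D_\pi$ lie in $\mc D$. This proves (C3).

\emph{Property \textup{(C6)} in the plain case.} Given $\eta>0$, the sets $E_n=\{\al:|x_n(\al)|>\eta\}$ have bounded size, and we may assume them disjoint. Here $\overline{\{\beta\}}=[0,\beta]$. So if $\al<\beta$ lie in one copy of $\pi$, then $\iota_{\{\beta\}}(\al)$ is bounded in terms of $\pi$. Join $n$ and $m$ if some copy meets both $E_n$ and $E_m$. Any $l$ vertices span $O(l)$ edges, so Ramsey's theorem gives an infinite set without edges. For its subsets $A$ of size $N$,
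$$[g]_\pi\Big(\sum_{n\in A}x_n\Big)\le\max_{n\in A}[g]_\pi(x_n)+N\eta\|g\|_1.$$
It remains to pass to a subsequence on which $[g]_\pi(x_n)$ is almost constant.

\emph{Property \textup{(C6)} in the interpolated case.} Let $U=\bigcup_vU_v$. For $y\in c_0(U)$ put
$$|y|_n=\sup_{d\in\mc A^n_\pi}\ip dy,\qquad|y|_*=\sum_{v\in s}\|y1_{U_v}\|_\infty.$$
The compact family $\mc R_\pi$ consists of sets of bounded size, so it is scattered and all Radon measures on it are atomic. Thus the weak$^*$ and norm closures of $\mc A_\pi$ in $\ell_1(U)$ coincide. The second condition defining $\mc A^n_\pi$ describes a ball of the norm dual to $|\cdot|_*$. Comparing dual balls, we obtain
\begin{equation}\label{K}
|y|_n=\inf\{4^n|y'|_0+2^{-n}|y''|_*:\ y=y'+y'',\ y',y''\in c_0(U)\}.
\end{equation}

The sequence $y_i=g^\pi x_i$ is weakly null in $c_0(U)$. We may assume that $\beta_n=\lim_i|y_i|_n$ exists for every $n$. Let $m\ge0$ be least with $N\le8^m$. Fix $n$ and $\beta>\beta_{n+m}$. For large $i$, write $y_i=y_i'+y_i''$ with
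$$|y_i'|_0\le4^{-n-m}\beta,\qquad|y_i''|_*\le2^{n+m}\beta.$$
We may assume that $(y_i'')$ converges pointwise. By Mazur's theorem there are convex combinations $\tilde y_i$ of $\{y_l:l\ge i\}$ with $\|\tilde y_i\|_\infty\to0$. Form $\tilde y_i'$ and $\tilde y_i''$ with the same coefficients. Then $y_i''-\tilde y_i''$ is weakly null in $c_0(U)$. Pass to a subsequence on which these vectors are almost disjoint and their sup norms on each cell converge. The $|\cdot|_*$-norm of a sum of $N$ of them is then at most $2\cdot2^{n+m}\beta+o(1)$. By \eqref{K}, as $\min A\to\infty$,
$$\Big|\sum_{i\in A}y_i\Big|_n\le2N4^{-m}\beta+2\cdot2^m\beta+o(1)\le4\cdot2^m\beta+o(1).$$

Now $[g]_\pi(x)$ lies between $1/3$ and $1$ times $\big(\sum_n|g^\pi x|_n^2/(n+1)^2\big)^{1/2}$. Since $|\cdot|_n\le2^{-n}|\cdot|_*$, up to a small error it suffices to treat finitely many $n$ as above. Using $n+m+1\le(m+1)(n+1)$, we find a subsequence on which
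$$[g]_\pi\Big(\sum_{i\in A}x_i\Big)\le12(m+1)2^m\lim_i[g]_\pi(x_i)+\ep/2.$$
As $12(m+1)2^m\le60\sqrt N$, (C6) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{codings}]
The plain case gives (a). The interpolated case with $\mc M=2^\ka$ gives (c), by \eqref{comp} with $d=1_{s\cap M}$. For (b), take the interpolated case with the family of Lemma \ref{family}.

The set of sums $\sum t_nd_n$ with $d_n\in\mc A^n$ and $\sum(n+1)^2t_n^2\le1$ is absolutely convex and pointwise compact, and it lies between $\mc D$ and $3\mc D$. Therefore $Z^*$ consists of the multiples of these sums, and the sums converge in $Z^*$. In particular $\mc A$ spans a dense subspace of $Z^*$.

Let $\tau\in c_{00}(\ka)$ with $\|\tau\|_Z\le1$. Then $\ip d\tau\le3(n+1)$ for $d\in\mc A^n$. By the bipolar theorem, $\tau=\tau'+\tau''$ in $c_{00}(\ka)$, where
$$\sup_{M\in\mc M}|\ip{1_M}{\tau'}|\le4(n+1)4^{-n},\qquad\|\tau''\|_1\le4(n+1)2^n.$$
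By Lemma \ref{family}(a) and (R2), the natural image of $B_Z$ in $C(\mc M)$ lies arbitrarily close to weakly precompact sets. A diagonal argument shows that it is weakly precompact. So each sequence in $B_Z$ has a subsequence converging on every element of $\mc A$, and hence on all of $Z^*$. Thus $Z$ does not contain $\ell_1$.

Finally, each $d\in\mc A$ equals $\int1_M\,d\mu(M)$ for a measure $\mu$ on $\mc M$ with $\|\mu\|\le1$. Let $d^\circ$ take the value $\lim_ld(\la+l)$ on the step $[\la,\la+\omega)$. By Lemma \ref{family}(b), $d^\circ=\int1_{M^\circ}\,d\mu(M)\in\mc A$, and
$$d-d^\circ=\sum_E\mu\{M:M\setminus M^\circ=E\}\,1_E,$$
where $E$ ranges over the nonempty finite initial segments of steps. Since $\|1_E\|_{Z^*}\le2$, this series converges absolutely in $Z^*$. The operation $d\mapsto d^\circ$ also preserves each $\mc A^n$. Applying it to each term of $\sum t_nd_n$ gives the decomposition in (b).
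\end{proof}

\section{The proof of the realization theorem}\label{secreal}

\subsection{Regular sequences of averages}
By bilinearity we may rescale, and assume that the $x_n$ and the vectors controlling the $g_n$ have norm at most $1/2$. We add these controlling vectors to the truncations used for \eqref{dec} before normalizing, and we add $16\theta$ to $w$. After passing to a subsequence, we thus have a block sequence $(a_n)$ and a vector $w$ such that
$$a_n\text{ controls }g_n,\qquad p(x_n)\lesssim w+a_n,\qquad w\ge16\theta,\qquad\|w\|_2\le2.$$
By \eqref{cross} we may also assume that $\sum_{m\ne n}\|\Phi(x_m,g_n)\|<\infty$.

All probability vectors below are finitely supported on $\N$. For such a vector $\nu$ put $x_\nu=\sum_n\sqrt{\nu(n)}\,x_n$, and define $g_\nu$ and $a_\nu$ likewise. Then $a_\nu$ is a unit vector controlling $g_\nu$, and
\begin{equation}\label{lin}
\Big\|\Phi(x_\nu,g_\nu)-\sum_n\nu(n)\Phi(x_n,g_n)\Big\|\to0\qquad\text{as }\min\supp\nu\to\infty.
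\end{equation}
Define the \emph{error} of $\nu$ by
$$e(\nu)=\frac1{\min\supp\nu}+\|x_\nu\|_\infty+\|(p(x_\nu)-w-a_\nu)^+\|_2.$$
If $e(\nu)\le1$, then $\|x_\nu\|\le4$. A sequence of successive probability vectors is \emph{regular} if its errors tend to $0$. The point masses form a regular sequence.

\begin{lem}\label{mean}
Let $N\ge4$ and $\ep>0$. Every regular sequence has a subsequence in which the mean of any $N$ terms has error at most $\ep$.
\end{lem}

\begin{proof}
If $\nu$ is the mean of $\{\nu_k:k\in A\}$, then $x_\nu=N^{-1/2}\sum_{k\in A}x_{\nu_k}$, and similarly for $a_\nu$. Assume $\ep\le1$. Along a subsequence, the flat case of Proposition \ref{basic} gives $p(x_\nu)\le_{\ep/2}a_\nu+w/2+2\|x_\nu\|\theta$. Taking norms yields $\|x_\nu\|\le4$, so $2\|x_\nu\|\theta\le w/2$. The other two terms of $e(\nu)$ are small when $\min A$ is large.
\end{proof}

The next argument is a form of Pt\'ak's lemma \cite{P} which uses only the means supplied by Lemma \ref{mean}.

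\begin{lem}\label{ptak}
There is a regular sequence such that $\|g_\nu x_\nu\|_Z<\rho$ for every convex combination $\nu$ of its terms.
\end{lem}

\begin{proof}
Let $\mc F\ne\emptyset$ be a hereditary family of finite subsets of $\N$ which is well founded as a tree under end-extension. We show by induction on its rank that for every $\ep>0$ there is $\nu$ with $e(\nu)\le\ep$ and $\nu(F)\le\ep$ for all $F\in\mc F$.

If $\mc F=\{\emptyset\}$, take a point mass. Otherwise the families
$$\mc F_m=\{\emptyset\}\cup\{F\subseteq(m,\infty):\ \{n\}\cup F\in\mc F\text{ for some }n\le m\}$$
have smaller rank, since the rank of a finite union of trees is the maximum of their ranks. So there is a regular sequence $(\nu_k)$ with $\nu_{k+1}(F)\le\ep/2$ for all $F\in\mc F_{\max\supp\nu_k}$. If $F\in\mc F$ meets $\supp\nu_k$, then $\nu_l(F)\le\ep/2$ for all $l>k$. Hence the mean of any $N$ terms gives $F$ mass at most $1/N+\ep/2$. Lemma \ref{mean} completes the induction.

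Now take $\rho'<\rho$ still satisfying the hypothesis of Theorem \ref{real}. Let $\mc F$ consist of the finite sets $F$ for which some $d\in\mc D$ has $|\ip d{g_nx_n}|\ge\rho'$ for all $n\in F$. It is well founded because $\mc D$ is compact. If $\nu(F)\le\ep$ for all $F\in\mc F$, then $\|\sum_n\nu(n)g_nx_n\|_Z\le\rho'+\ep$, since $\|g_nx_n\|_Z\le1$. This bound passes to convex combinations, and \eqref{lin} finishes the proof.
\end{proof}

\subsection{Exact pairs}
The following lemma is due to Odell and Schlumprecht \cite[Section 3]{OS}, who credit Maurey with the entropy argument; see also \cite[Lemma 3.1]{WZ}. We include a proof of the version needed here.

\begin{lem}\label{entropy}
For each $m\ge4$ there is $R$ with the following property. Among any $m^R$ successive probability vectors there are $m^r$, for some $1\le r\le R$, whose mean $b$ satisfies $b\le2uv$ outside a set of $b$-mass at most $6/m^2$. Here $u,v\ge0$ are supported in $\supp b$, $\|v\|_{S^*}\le1$, and $u$ is the mean of $m$ successive normalized vectors of $S$ that are $(1-1/m)^{-1}$-equivalent to the basis of $\ell_1^m$.
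\end{lem}

\begin{proof}
For a probability vector $b$, let $\mc E(b)$ be the maximum of $\ip b{\log u}$ over the nonnegative $u\in B_S$ with $\supp u=\supp b$. Let $u_b$ be a maximizer, and put $v_b=b/u_b$. Differentiating at $u_b$ shows that $\|v_b\|_{S^*}\le1$.

If $b$ is the mean of successive $b_1,\dots,b_N$ and $u=\frac1N\sum u_{b_i}$, put
$$\Delta(b_1,\dots,b_N)=\mc E(b)-\frac1N\sum_i\mc E(b_i)+\log N=\ip b{\log(u_b/u)}.$$
By Jensen's inequality and (S1), $\Delta\le\log\ip{u_b}{\sum_iv_{b_i}}\le\log\varphi(N)$.

Choose $R$ with $\log\varphi(m^R)\le R/m^2$. Place the given vectors in order at the leaves of an $m$-ary tree, and at each other node place the mean of its children. The value of $\Delta$ on the leaves is the sum, over the $R$ levels, of the average value of $\Delta$ on the children of a node. So some node $b$ has children with $\Delta(b_1,\dots,b_m)\le m^{-2}$.

For this node put $u=\frac1m\sum u_{b_i}$, $v=v_b$ and $t=u/u_b$. Then $uv=tb$, $\ip bt\le1$ and $\ip b{\log t}\ge-m^{-2}$. Thus $\ip b{t-1-\log t}\le m^{-2}$. The function $t-1-\log t$ is nonnegative and exceeds $1/6$ for $t\le1/2$. This gives the bound on the exceptional set. Finally, Jensen's inequality gives $\ip uv\ge1-m^{-2}$. So $\ip{u_{b_i}}v\ge1-1/m$ for every $i$, and unconditionality gives the equivalence.
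\end{proof}

\begin{lem}\label{exact}
For every $h\in\N$ and $\ep>0$ there is $\nu$ with $e(\nu)\le\ep$, $a_\nu\in C_h$ and $\|g_\nu x_\nu\|_Z<\rho$.
\end{lem}

\begin{proof}
Start with the sequence $(\nu_k)$ of Lemma \ref{ptak}. For each $m\ge4$, apply Lemma \ref{mean} to a tail of it with $N=m,m^2,\dots,m^R$, and then apply Lemma \ref{entropy} to the probability vectors $a_{\nu_k}^2$. This produces a regular sequence $(\mu_m)$ of means of the $\nu_k$, together with vectors $u_m,v_m$ as in Lemma \ref{entropy} for $b=a_{\mu_m}^2$.

Pass to a subsequence given by Lemma \ref{mean} for $N=k_h$ and $\ep$. Discard finitely many terms, so that $6/m^2\le4^{-h-2}$ and $\supp a_{\mu_m}\subseteq[h,\infty)$. By (S2), choose successive sets of indices $I_1,\dots,I_{k_{h-1}}$, each of size $l_h$, such that $\|\sum_{m\in I_i}u_m\|_S\le\frac54l_h/\varphi(l_h)$. Let $I$ be their union and $\nu$ the mean of $\{\mu_m:m\in I\}$. Put
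$$u=\frac1{k_{h-1}}\sum_i\Big(\frac{2\varphi(k_h)}{l_h}\sum_{m\in I_i}u_m\Big),\qquad v=\frac1{\varphi(k_h)}\sum_{m\in I}v_m.$$
Since $\varphi(k_h)\le2\varphi(l_h)$, the vectors in parentheses lie in $5B_S$. Moreover $a_\nu^2\le uv$ outside a set of $a_\nu^2$-mass at most $4^{-h-2}$. Hence $a_\nu\in C_h$.
\end{proof}

\subsection{The special vectors}
Fix $j$, and put $N=n_j$, $L_0=0$ and $n_0=1$. We construct a $j$-special sequence $(\sigma_i,c_i,h_i)_{i\le N}$ together with some auxiliary objects. At stage $i$, put $\eta_i=1/(Nn_{L_{i-1}})$ and make the following choices in order.
\begin{enumerate}
\item[(a)] Choose $h_i\in\Gamma(j;\sigma_1,c_1,\dots,\sigma_{i-1},c_{i-1})$ large enough for condition (3) of a special sequence, and such that $2^{-h_i}+\|w1_{[h_i,\infty)}\|_2\le\eta_i$.
\item[(b)] By Lemma \ref{exact}, choose $\nu_i$ supported after $\nu_{i-1}$, with $e(\nu_i)\le\eta_i/h_i$, $a_{\nu_i}\in C_{h_i}$ and $\|g_{\nu_i}y_i\|_Z<\rho$, where $y_i=x_{\nu_i}$.
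\item[(c)] Choose rational vectors $g^i$ and $0\le c_i\le a_{\nu_i}$ such that $c_i$ controls $g^i$, $\|g^i-g_{\nu_i}\|_1\le N^{-2}$ and $\|g^iy_i\|_Z<\rho$.
\item[(d)] By (C3), choose $\pi$ so large that $\sigma_i=[g^i]_\pi$ satisfies $\sigma_i\le\ip{c_i}{p(\cdot)}$ and $\sigma_i(y_i)<\rho$.
\item[(e)] Choose $L_i>L_{i-1}$ with $\|p(y_i)1_{(L_i,\infty)}\|_2\le1/N$.
\end{enumerate}
For (c), take a small $\eta>0$, take $c_i\ge(1-\eta)a_{\nu_i}$, and take $g^i$ very close to $(1-2\eta)g_{\nu_i}$. Control then follows from (C1) and the inequalities $p_l\ge\theta_l\|\cdot\|_\infty$.

Put $z^i=\sum_{k>i}y_k$ for $0\le i\le N$, and let $B=\max_i\|z^i\|$.

\begin{claim}
If $1\le l\le L_i$, then $p_l(z^i)\le\theta_l(B+7)+\delta_{lj}\theta_jN\rho$.
\end{claim}

\begin{proof}
Let $i<N$ and $H=h_{i+1}$. By (b), $H\|z^i\|_\infty\le N\eta_{i+1}\le1/n_l$. In particular $r_l(z^i)\le\theta_l$.

Split an $l$-special sequence $(\sigma'_m,c'_m,h'_m)_m$ at $H$, and consider $\sum_m\sigma'_m(z^i)$. The low terms contribute at most $1$ and the middle term at most $B$. If $m$ is high, $k>i$ and $h'_m\ne h_k$, then Lemma \ref{orth}, (a) and (b) give
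$$\sigma'_m(y_k)\le\ip{c'_m}{a_{\nu_k}}+\ip{c'_m}w+e(\nu_k)\le2\eta_{i+1}.$$
These pairs contribute at most $2n_lN\eta_{i+1}\le2$.

Finally, $h'_m=h_k$ forces $l=j$, $m=k$, and $\sigma'_{k'}=\sigma_{k'}$ for all $k'<k$. The last such pair contributes at most $\|y_k\|\le4$. By (d), each earlier one contributes less than $\rho$. The claim follows by addition.
\end{proof}

Fix $i_0$. If $L_{i-1}<l\le L_i$, then
$$p_l(z^{i_0})\le\sum_{k<i}p_l(y_k)+p_l(y_i)+p_l(z^{\max\{i,i_0\}}),$$
and the claim applies to the last term. For $l>L_N$ we just use $p_l(z^{i_0})\le\sum_kp_l(y_k)$. Therefore
$$p(z^{i_0})\le\sum_kp(y_k)1_{(L_k,\infty)}+\sum_kp(y_k)1_{(L_{k-1},L_k]}+(B+7)\theta+\theta_jN\rho\,1_{\{j\}}.$$
The second sum has disjointly supported terms. Taking norms and maximizing over $i_0$, we get
$$B\le1+4\sqrt N+\frac{B+7}{16}+\theta_jN\rho,\qquad\text{so}\qquad B\le\frac{16}{15}\big(6\sqrt N+\theta_jN\rho\big).$$

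Now put
$$z_j=\frac1{\theta_jN}\sum_{i\le N}y_i\in Y,\qquad f_j=\theta_j\sum_{i\le N}g^i.$$
As $N=\theta_j^{-4}$, we have $\|z_j\|\le\frac{16}{15}(6\theta_j+\rho)\le2\rho$ for large $j$, and $\|z_j\|_\infty\le\theta_j^3$. For large $\pi$ we have $[f_j]_\pi\le\theta_j\sum_i\sigma_i\le p_j$, so $1_{\{j\}}$ controls $f_j$. Thus $(z_j,f_j)_j$ is a test sequence.

Let $\nu$ be the mean of $\nu_1,\dots,\nu_N$. Then
$$\Phi(z_j,f_j)-\Phi(x_\nu,g_\nu)=\frac1N\,\Phi\Big(\sum_iy_i,\ \sum_i(g^i-g_{\nu_i})\Big).$$
Since $\|\Phi(x,g)\|$ is at most a constant times $\|x\|\|g\|_1$, this difference is $O(1/N)$ by (c). Also $\min\supp\nu\ge N$ by (b). An appeal to \eqref{lin} completes the proof of Theorem \ref{real}. \qed

\section{The unconditional counterpart}

\begin{proof}[Proof of Theorem C]
The condition $\ka\le\cc$ is necessary by Proposition \ref{nec}(b). If it holds, build $\X$ from the coding of Proposition \ref{codings}(c). This space is reflexive and its basis is unconditional, so the diagonal of any operator is bounded. It suffices to show that an operator $T$ with zero diagonal is compact. We use the averaging over partitions from \cite{GM2}, as in the last section of \cite{ALT}.

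If $T$ is not compact, Proposition \ref{compact} gives a test sequence with $\ip{g_n}{Tx_n}\ge4\delta>0$. After a small perturbation the $x_n$ are finitely supported. The mean of
$$\ip{g_n1_M}{T(x_n1_{\ka\setminus M})}$$
over all $M\subseteq\supp g_n\cup\supp x_n$ equals $\frac14\ip{g_n}{Tx_n}$. Choosing a suitable $M$ for each $n$, we obtain a test sequence $(x'_n,g'_n)$ with $g'_nx'_n=0$ and $\ip{g'_n}{Tx'_n}\ge\delta$. Theorem \ref{real} applies with every $\rho>0$ and gives $\delta\le2\rho\|T\|$, a contradiction.
\end{proof}

\end{document}
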